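\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\algorithmicrequire}{\textbf{Input:}}
\newcommand{\eps}{\varepsilon}

\title{Online Fair Division: The Exact Limit of\\ Approximate Proportionality without Predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how close to proportional an allocation can be when $m$ indivisible goods arrive one at a time, each must be given at once to one of $n$ additive agents, and nothing is known about the future. Against an adaptive adversary, the best known approximation of proportionality up to one good (PROP1) is $\Omega(1/\log(nm))$. Constant guarantees have required predictions, or randomization against a weaker adversary.

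We show that a constant guarantee needs neither, unless the number of goods is superexponential in the number of agents, and we determine the best constant for subexponentially many goods. We give a deterministic algorithm that does not know $m$ and is $(2-\sqrt2-o(1))$-PROP1 after every round, provided that $\log m=o(n)$. No algorithm can improve on $2-\sqrt2\approx0.586$ once $m/n\to\infty$, and the condition $\log m=o(n)$ is necessary for reaching this value. More generally, for proportionality up to $k$ goods the optimal ratio in this range tends to
\[
k+1-\sqrt{k^2+1}.
\]
We also determine the optimal PROP1 ratio up to absolute constant factors for all $n$ and $m$ simultaneously. It is $\Theta(\frac{\log\sigma}{\sigma})$, where $\sigma=2+\frac{\log m}{n}$. Our main tool is an exponential potential in which the weight of an agent depends on both her debt and the rank of that debt.
\end{abstract}

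\section{Introduction}

A food bank has to pass on each donation before it knows what tomorrow will bring, and a scheduler has to assign idle capacity before it sees later demand. \emph{Online fair division} models such decisions \cite{AAGW15,AW20,BKPP18}. Indivisible goods arrive in sequence, the agents' values for a good become known when it arrives, and its recipient is chosen immediately and for good. The basic question is how much fairness survives this lack of foresight.

We consider $n\ge2$ agents with nonnegative additive valuations and an adversary who may choose each good after seeing all earlier decisions. In this model, envy-freeness up to one good and the maximin share have no positive approximation \cite{NPT25,ZBW23}. Attention has therefore moved to \emph{proportionality up to one good} (PROP1) \cite{CFS17}. An allocation is $\alpha$-PROP1 if every agent would have an $\alpha$ fraction of her proportional share after adding one good that she did not receive. Allowing $k$ goods gives $\alpha$-PROP$k$.

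Choo et al.~\cite{CFK26} asked whether PROP1 can be approximated online. Neoh and Teh~\cite{NT26} and Du and Sun~\cite{DS26} showed that no positive ratio can be maintained for an unlimited number $m$ of goods. Du and Sun also gave a deterministic $\Omega(\frac1{\log(nm)})$-PROP1 algorithm, and an upper bound of $\frac{4n\log\log m}{\log m}$ for large $m$. Constant ratios have been obtained by changing the model. If each agent's maximum item value (MIV) is known in advance, one can guarantee $1/2$ \cite{DS26} and even $19/30$ \cite{NT26}. If the adversary is non-adaptive, a randomized algorithm achieves $\frac{3-\sqrt5}2-o(1)\approx0.382$ with high probability as $n$ grows~\cite{CL26}.

These results leave the original model unresolved whenever there are many agents. With $m=n^2$ goods, for instance, the known deterministic guarantee tends to zero, while the upper bound above exceeds one. Three questions remain. First, is a constant ratio possible with no predictions and no randomness, and for how many goods? Second, if so, what is the best constant? Third, how much is gained by allowing more than one good? We answer all three as the number of agents grows.

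\subsection{Our Contributions}

Let $\rho_k(n,m)$ be the best PROP$k$ ratio that a deterministic online algorithm can guarantee for $n$ agents and $m$ goods. Define
\[
\alpha_k=k+1-\sqrt{k^2+1},
\]
so that $\alpha_1=2-\sqrt2\approx0.586$, $\alpha_2=3-\sqrt5\approx0.764$, and $\alpha_k=1-\frac1{2k}+O(k^{-3})$. Our main result is the following.

\begin{theorem}\label{thm:main}
Fix $k\ge1$, and let $m=m(n)$ satisfy $m/n\to\infty$. Then
\[
\lim_{n\to\infty}\rho_k(n,m)=\alpha_k
\qquad\text{if and only if}\qquad \log m=o(n).
\]
\end{theorem}

Some lower bound on $m$ is needed here, since every allocation of at most $n$ goods is PROP1.

\paragraph{Subexponentially many goods: the algorithm.}
We give a deterministic algorithm that knows only $n$ and $k$. After every round $t$, its allocation has PROP$k$ ratio at least
\[
\alpha_k\left(1+6\sqrt{\frac{\ln(5knt)}{n}}\right)^{-2}
\]
(Theorem~\ref{thm:alg}). For $k=1$ this is a positive constant whenever $\log t=O(n)$, and it is $2-\sqrt2-o(1)$ whenever $\log t=o(n)$. In the latter range it replaces the vanishing ratio $\Omega(\frac1{\log(nt)})$ of \cite{DS26} by a constant that exceeds the ratio $1/2$ obtained there with accurate predictions. It also exceeds the randomized guarantee of \cite{CL26}, and it holds with certainty against an adaptive adversary.

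\paragraph{Subexponentially many goods: an impossibility result.}
For every $\alpha>\alpha_k$ and all large $n$, an adversary needs only $O(n)$ goods to defeat any algorithm that aims at $\alpha$-PROP$k$ (Theorem~\ref{thm:lb}). So the optimal ratio is asymptotically the same for $n\log n$ goods as for $2^{\sqrt n}$ goods. Since $2-\sqrt2<19/30$, MIV predictions give a strict advantage even on short sequences. In this range, however, no form of advice can improve the ratio by more than a factor $1+1/\sqrt2+o(1)$.

The trade-off has a familiar form. The equation $\alpha=\alpha_k$ is equivalent to $k=\kappa(\alpha)$, where
\begin{equation}\label{eq:kappa}
\kappa(\alpha)=\alpha+\frac{\alpha^2}{2(1-\alpha)}=\frac{\alpha(1-\alpha/2)}{1-\alpha}.
\end{equation}
This is the Pollaczek--Khinchine formula for the mean number of customers in an M/D/1 queue with load $\alpha$ \cite{Kle75}. Our proofs do not use queueing theory.

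\paragraph{Arbitrarily many goods.}
We also find the order of the optimal PROP1 ratio with no restriction on either parameter.

\begin{theorem}\label{thm:all}
For all $n\ge2$ and $m\ge1$,
\[
\rho_1(n,m)=\Theta\!\left(\frac{\ln\sigma}{\sigma}\right),
\qquad\text{where }\ \sigma=2+\frac{\ln m}{n},
\]
and the hidden constants are absolute. The guarantee is achieved after every round by an algorithm that does not know $m$.
\end{theorem}

Thus a constant PROP1 ratio is possible exactly when $m\le e^{O(n)}$. The $\log\log m$ gap that Du and Sun left open for fixed $n$ is closed as a special case.

\subsection{Technical Overview}

\paragraph{Algorithms.}
As in \cite{BKPP18,DS26,KSH26}, we keep a debt $d_i$ for every agent and choose recipients greedily with respect to a potential. The usual potential $\sum_ie^{\gamma d_i}$ bounds the debts by about $\frac1\gamma\log(nm)$. It is stable only for $\gamma=O(1)$ at a constant target ratio, because $n$ agents with the same debt may all want the same good.

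We sort the debts and multiply the term of rank $r$ by $e^{-\eta r}$. When the recipient's debt falls, every agent whom she passes moves up one rank, so their terms shrink too. This additional gain lets us take $\gamma$ of order $\eta n$. The contribution of the horizon to the debts then drops to order $\frac{\log m}{\eta n}$, which vanishes for $\eta\approx\sqrt{(\log m)/n}$.

The core of the analysis is an integral inequality (Lemma~\ref{lem:key}). It compares the total increase caused by one good with the largest decrease that a single recipient provides. It gives the exact constant once we flatten the exponent near zero, where part of a received good cannot be credited.

\paragraph{Counterexamples.}
The adversary places the agents on a ladder of debt levels. An agent who misses a good climbs one step, and the recipient descends at most $L<n-1$ steps, so the total height grows in every round. A surplus at the bottom of the ladder is erased by enlarging that agent's scale of values. The debts along the ladder approach $\kappa(\alpha)$ when $L$ is close to $n$. With exponentially many goods, the adversary can also raise the foot of the ladder by a constant.

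\subsection{Further Related Work}

\paragraph{Online fair division.}
Benad\`e et al.~\cite{BKPP18} bound additive envy by an exponential potential. Kahana et al.~\cite{KSH26} keep the deficit from the full proportional share within $\tilde O(\sqrt{t/n})$ item values at every time $t$, and show that the square root is necessary. Exact PROP1 is possible when total values are known \cite{NPT25}. Biburger et al.~\cite{BMS26} study proportionality under eligibility constraints.

\paragraph{Non-adaptive adversaries.}
Randomized PROP1 algorithms are given by Choo et al.~\cite{CFK26}, Chen and Long~\cite{CL26}, and Cohen et al.~\cite{CTW26}. Their guarantees allow a failure probability but do not depend on $m$, so they are incomparable with ours on very long sequences. Debts truncated at zero, which we use, also appear in \cite{CTW26}.

\paragraph{Origins of the techniques.}
Two devices in our impossibility results come from Du and Sun~\cite{DS26} and Neoh and Teh~\cite{NT26}. One is resetting an agent by a very valuable good. The other is starving an agent by means of geometrically growing values for a competitor; we extend it from one competitor to $n-1$. Our debt process resembles a cup game, where invariants on the sorted list of fills are standard \cite{DS87,BFK19}. The difference is that here the amount removed from a cup is proportional to the amount poured into it in that round.

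\section{Preliminaries}\label{sec:pre}

There are $n\ge2$ agents, indexed by $[n]=\{1,\dots,n\}$, and goods $g_1,\dots,g_m$ in order of arrival. Agent $i$ has a nonnegative additive valuation $v_i$. In round $t$ the algorithm sees $x_i^t=v_i(g_t)$ for every $i$ and gives $g_t$ to one agent. We say that the other agents \emph{miss} $g_t$. We write $x^+=\max\{x,0\}$.

Fix an integer $k\ge1$. Extending the notation of \cite{DS26}, we record the following values of agent $i$ at the end of round $t$: her value $V_i^t$ for all goods so far, her value $B_i^t$ for her own bundle, and her value $S_i^t$ for the $k$ best goods that she has missed. If she has missed fewer than $k$ goods, all of them count. For $k=1$ we write $U_i^t$ for $S_i^t$. Indices are dropped when they are clear.

\begin{definition}[$\alpha$-PROP$k$]
For $\alpha\in[0,1]$, the allocation after round $t$ is \emph{$\alpha$-PROP$k$} if $B_i^t+S_i^t\ge\alpha V_i^t/n$ for every agent $i$.
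\end{definition}

Formally, $\rho_k(n,m)$ is the supremum of all $\alpha\in[0,1]$ for which some deterministic online algorithm returns an $\alpha$-PROP$k$ allocation on every instance with $n$ agents and $m$ goods. This definition lets the algorithm depend on $m$, but ours do not. Our adversaries succeed for every sequence of recipients, so they also defeat randomized algorithms.

The function $\kappa$ in \eqref{eq:kappa} is continuous and strictly increasing on $[0,1)$. Solving a quadratic equation gives $\kappa(\alpha_k)=k$.

\section{Subexponentially Many Goods}

\subsection{Subexponentially Many Goods: A Deterministic Algorithm}

The aim of this subsection is the following guarantee for Algorithm~\ref{alg:rank}, which is stated below.

\begin{theorem}\label{thm:alg}
For all $n\ge2$ and $k\ge1$, the allocation of Algorithm~\ref{alg:rank} after every round $t$ is $\alpha$-PROP$k$ with
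\[
\alpha=\alpha_k\left(1+6\sqrt{\frac{\ln(5knt)}{n}}\right)^{-2}.
\]
\end{theorem}

\subsubsection*{Debts and the Ranked Potential}

We first define the potential for general parameters $a\in[0,1)$, $\beta\in(0,1)$ and $\eta,\gamma>0$, since we use it again in Section~\ref{sec:long}.

Every agent has a \emph{debt} $d_i\ge0$. In each round she also has a \emph{normalized value} $y_i\in[0,1]$, and we put $z_i=(1-\beta)y_i$. If agent $j$ receives the good, the debts are updated by
\begin{equation}\label{eq:update}
d_j\gets(d_j-z_j)^+,\qquad d_i\gets d_i+\beta y_i\quad(i\ne j).
\end{equation}
For $x\ge0$, let
\[
G(x)=\gamma\int_0^x\min\{1,\,1-a+s\}\,ds,\qquad E(x)=\int_0^xe^{G(s)}\,ds.
\]
The function $G$ is convex, $G(0)=0$, and $(1-a)\gamma\le G'\le\gamma$. The definition and an integration of $(e^G)'=G'e^G$ give
\begin{equation}\label{eq:G}
G(x)\ge\gamma\left(x-\frac{a^2}2\right),\qquad
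(1-a)\gamma E(x)\le e^{G(x)}-1\le\gamma E(x).
\end{equation}

List the agents in nondecreasing order of debt, with ties in any order, and let $r_i\in\{0,\dots,n-1\}$ be the \emph{rank} of agent $i$ in this list. The \emph{potential} and the \emph{weight} of agent $i$ are
\[
\Phi=\sum_{i=1}^ne^{-\eta r_i}E(d_i),\qquad w_i=e^{G(d_i)-\eta r_i}.
\]
Let $N(x)$ be the number of agents with debt at most $x$. Define
\[
w(x)=e^{G(x)-\eta N(x)},\qquad W(x)=\int_0^xw(s)\,ds,\qquad
\Delta_i=W(d_i)-W\bigl((d_i-z_i)^+\bigr).
\]
The \emph{score} $\Delta_i$ will turn out to be the amount by which $\Phi$ falls when the debt of agent $i$ is lowered. For ease of notation, put
\[
F=(1-e^{-\eta})\sum_{i=1}^nz_iw_i,\qquad
\theta=\frac{e^{\gamma\beta}-1}{\gamma(1-\beta)(1-e^{-\eta})},\qquad
b=1-a+\frac{a^2}2.
\]
The quantities $w_i$, $w$, $\Delta_i$ and $F$ of a round are evaluated before the update.

\begin{lemma}\label{lem:step}
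For every agent $j$, we have $w_j\le1+\gamma\Phi$ and $0\le\Delta_j\le\Phi$. If $j$ receives the good, then $\Phi$ increases by at most $\theta F-\Delta_j$.
\end{lemma}

\begin{proof}
By \eqref{eq:G}, $w_j\le e^{-\eta r_j}(1+\gamma E(d_j))\le1+\gamma\Phi$.

We perform the update in two steps. The agents with debt above $x$ have ranks $N(x),\dots,n-1$, so
\[
\Phi=\int_0^\infty e^{G(x)}\sum_{r=N(x)}^{n-1}e^{-\eta r}\,dx.
\]
Lowering $d_j$ increases $N$ by one on $[(d_j-z_j)^+,d_j)$, and so subtracts $w(x)$ from the integrand there. Hence $\Phi$ falls by exactly $\Delta_j$. As the potential is nonnegative, $\Delta_j\le\Phi$. Move $j$ down to her new place in the list, keeping the order of the others. The new rank $r_i'$ of each $i\ne j$ is at least $r_i$.

Now raise the other debts. Since $G'\le\gamma$ and the exponential function is convex,
\[
E(d_i+\beta y_i)-E(d_i)\le e^{G(d_i)}\,\frac{e^{\gamma\beta y_i}-1}{\gamma}
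\le y_ie^{G(d_i)}\,\frac{e^{\gamma\beta}-1}{\gamma}.
\]
With the ranks $r'$ held fixed, the potential therefore grows by at most $\frac{e^{\gamma\beta}-1}\gamma\sum_iy_iw_i=\theta F$. Sorting again pairs the largest debts with the smallest coefficients. By the rearrangement inequality, this cannot increase the sum.
\end{proof}

The next lemma is the main step. It says that if no recipient offers a large decrease, then the total increase is small as well. The coefficient $b$ is what determines the constant $\alpha_k$.

\begin{lemma}\label{lem:key}
For all debts, all $z_1,\dots,z_n\in[0,1]$, and every $\lambda\ge\max_i\Delta_i$,
\[
F\le1+\lambda\bigl[\ln(1+\gamma\lambda)+\eta n+\gamma b\bigr].
\]
\end{lemma}

\begin{proof}
The function $w$ is right-continuous and satisfies $w'=G'w$ away from the debts. At a point $x$ it drops by $(1-e^{-\eta})\sum_{i:d_i=x}w_i$, as one sees by summing a geometric series over the ranks of these agents. At $x=0$, the drop is measured from the value $1$. Hence, for $s\ge0$,
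\begin{equation}\label{eq:jump}
(1-e^{-\eta})\sum_{i:d_i\le s}w_i=1-w(s)+\int_0^sG'(x)w(x)\,dx.
\end{equation}
Since $G'\le\gamma$, it follows that for $0\le s\le s'$,
\begin{align}
w(s)&\le1+\gamma W(s),\label{eq:wbound}\\
(1-e^{-\eta})\sum_{i:s<d_i\le s'}w_i&\le w(s)-w(s')+\gamma\bigl(W(s')-W(s)\bigr).\label{eq:window}
\end{align}
The function $W$ is an increasing bijection of $[0,\infty)$. Define
\[
\pi(x)=W^{-1}\bigl(W(x)+\lambda\bigr),\qquad c=\min\{1,\pi(0)\},\qquad X=\max\{1,d_1,\dots,d_n\}.
\]
Note that $W(c)\le\lambda$ and $\pi(x)\ge x\vee c$, where $x\vee c=\max\{x,c\}$. We split the agents at debt $c$.

\emph{Debts at most $c$.} Using $z_i\le1$ and $G'(x)\le\gamma(1-a+x)$ in \eqref{eq:jump}, we obtain
\begin{equation}\label{eq:low}
(1-e^{-\eta})\sum_{i:d_i\le c}z_iw_i\le1-w(c)+\gamma(1-a)\lambda+\gamma\int_0^cxw(x)\,dx.
\end{equation}

\emph{Debts above $c$.} Let $d_i>c$. We claim that $z_i\le d_i$. Otherwise $d_i<1$ and $W(d_i)=\Delta_i\le\lambda$, which would give $d_i\le c$. So the interval $[d_i-z_i,d_i)$ lies in $[0,X]$ and has length $z_i$. Every $x$ in it satisfies $W(d_i)-W(x)\le\Delta_i\le\lambda$, and hence $x\vee c<d_i\le\pi(x)$. Writing $z_i$ as an integral over this interval and applying \eqref{eq:window} gives
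\[
(1-e^{-\eta})\sum_{i:d_i>c}z_iw_i
\le\int_0^X\Bigl[w(x\vee c)-w(\pi(x))+\gamma\bigl(W(x)+\lambda-W(x\vee c)\bigr)\Bigr]dx.
\]
We have $\int_0^Xw(x\vee c)\,dx\le cw(c)+\int_0^Xw(x)\,dx$. Also,
\[
\int_0^X\bigl(W(x\vee c)-W(x)\bigr)dx=\int_0^c\bigl(W(c)-W(x)\bigr)dx=\int_0^cxw(x)\,dx.
\]
Therefore, with $J=\int_0^X\bigl(w(x)-w(\pi(x))\bigr)dx$,
\begin{equation}\label{eq:high}
(1-e^{-\eta})\sum_{i:d_i>c}z_iw_i\le cw(c)+J+\gamma\lambda X-\gamma\int_0^cxw(x)\,dx.
\end{equation}
Adding \eqref{eq:low} and \eqref{eq:high}, and using $c\le1$, yields
\begin{equation}\label{eq:sum}
F\le1+\gamma\lambda(1-a+X)+J.
\end{equation}

\emph{Bounding $J$.} Let $\varphi(u)=\ln w(W^{-1}(u))$. We use the inequality $p-q\le p\ln(p/q)$ for $p,q>0$, followed by the substitution $u=W(x)$:
\[
J\le\int_0^Xw(x)\ln\frac{w(x)}{w(\pi(x))}\,dx
=\int_0^{W(X)}\bigl(\varphi(u)-\varphi(u+\lambda)\bigr)du
=\int_0^\lambda\varphi-\int_{W(X)}^{W(X)+\lambda}\varphi.
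\]
By \eqref{eq:wbound}, $\varphi\le\ln(1+\gamma\lambda)$ on $[0,\lambda]$. For $u\ge W(X)$, we have $\varphi(u)\ge G(X)-\eta n\ge\gamma(X-a^2/2)-\eta n$ by \eqref{eq:G}. Thus
\[
J\le\lambda\left[\ln(1+\gamma\lambda)+\eta n-\gamma X+\frac{\gamma a^2}2\right].
\]
When this is substituted into \eqref{eq:sum}, the terms containing $X$ cancel, and the lemma follows.
\end{proof}

\subsubsection*{The Algorithm and Its Guarantee}

For the rest of this subsection, set $a=\alpha_k$ and $h=(1-a)/b\le1$. The remaining parameters are functions of one number $\ell\ge1$:
\begin{equation}\label{eq:params}
\eta=\sqrt{\frac\ell n},\qquad
\gamma=\frac{h\,n\eta(1+\eta)}{a},\qquad
\beta=\frac{a}{n(1+\eta)(1+3\eta)}.
\end{equation}
The algorithm increases $\ell$ as time passes, and shrinks the debts when it does so. A maximal run of rounds with the same $\ell$ is an \emph{epoch}. From one epoch to the next, $\ell$ is multiplied by four and $\eta$ doubles. Computing the scores in a round takes $O(n\log n)$ arithmetic operations and $O(n)$ evaluations of $\exp$ and $E$.

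\begin{algorithm}[ht]
\caption{Allocation by ranked debts}\label{alg:rank}
\begin{algorithmic}[1]
\REQUIRE The number of agents $n$ and an integer $k\ge1$.
\STATE Set $d_i=0$ for every agent $i$.
\FOR{each arriving good $g_t$}
\STATE Let $\ell$ be the least power of $4$ with $\ell\ge2\ln(5knt)$, and set $\eta,\gamma,\beta$ by \eqref{eq:params}.
\STATE If $t>1$ and $\ell$ has changed, multiply every debt by $\phi=\frac{1+\eta/2}{1+\eta}$.\label{line:scale}
\STATE For every $i$, set $y_i=\min\{1,\,kx_i^t/S_i^{t-1}\}$, or $y_i=1$ if $S_i^{t-1}=0$.
\STATE Give $g_t$ to an agent $j$ with the largest score $\Delta_j$, breaking ties by index.
\STATE Update the debts by \eqref{eq:update}.
\ENDFOR
\end{algorithmic}
\end{algorithm}

We first relate the debts to the actual allocation.

\begin{lemma}\label{lem:account}
After every round, each agent satisfies $\beta(V_i-S_i)-B_i\le d_iS_i/k$.
\end{lemma}

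\begin{proof}
Initially both sides are zero. In Line~\ref{line:scale}, the debt is multiplied by $\phi<1$, and by \eqref{eq:params} the rate $\beta$ is multiplied by a factor smaller than $\phi$. Since $V_i\ge S_i$ and $B_i\ge0$, the inequality is preserved.

Now let a good of value $x$ arrive, and put $u=S_i^{t-1}/k$, so that $y_iu=\min\{x,u\}$. If agent $i$ receives the good, then $S_i$ is unchanged. The left side falls by $(1-\beta)x\ge z_iu$, and the right side falls by at most $z_iu$.

Suppose that she misses it. The least of her $k$ best missed goods, padded with zeros if necessary, is worth at most $u$. Hence $S_i$ grows by at least $(x-u)^+$, and the left side grows by at most $\beta\min\{x,u\}=\beta y_iu$. The right side grows by at least $\beta y_iu$, because $d_i\ge0$ and $S_i$ does not decrease.
\end{proof}

\begin{lemma}\label{lem:drift}
If $1+\gamma\Phi\le e^\ell$ before the allocation of a good, then that allocation increases $\gamma\Phi$ by at most $1$.
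\end{lemma}

\begin{proof}
We first show that $\gamma\theta\le h$. We have $\gamma\beta=\frac{h\eta}{1+3\eta}$, and $e^s-1\le\frac s{1-s}$ for $0\le s<1$. Thus $e^{\gamma\beta}-1\le\frac{h\eta}{1+2\eta}$. Since $\eta\ge1/n$, we have $\beta\le\frac\eta{1+2\eta}$. Together with $1-e^{-\eta}\ge\frac\eta{1+\eta}$, this gives
\[
(1-\beta)(1-e^{-\eta})\ge\frac{1+\eta}{1+2\eta}\cdot\frac{\eta}{1+\eta}=\frac\eta{1+2\eta},
\]
so $\gamma\theta\le h$.

Let $\lambda$ be the score of the recipient, which is the largest score. By Lemma~\ref{lem:step}, $\lambda\le\Phi$, and so $\ln(1+\gamma\lambda)\le\ell$. The parameters satisfy
\begin{equation}\label{eq:ident}
\ell+\eta n=n\eta(1+\eta)=\frac{\gamma a}h,
\end{equation}
and $b=(1-a)/h$. Lemma~\ref{lem:key} therefore gives $F\le1+\lambda\gamma/h$. By Lemma~\ref{lem:step}, $\Phi$ increases by at most $\theta+\lambda\gamma\theta/h-\lambda\le\theta$. Finally, $\gamma\theta\le h\le1$.
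\end{proof}

\begin{proposition}\label{prop:potential}
After every round, $1+\gamma\Phi\le e^\ell$, and every debt is at most $k$.
\end{proposition}

\begin{proof}
We use induction on the epochs. We first check that every weight is at most $e^{\ell/2}$ at the start of an epoch, after Line~\ref{line:scale}. In the first epoch the weights are at most one. For a later epoch, mark the parameters of the preceding epoch with a bar. Then $\ell=4\bar\ell$, $\eta=2\bar\eta$, and $\gamma=2\bar\gamma/\phi$. Since $G$ is convex and $G(0)=0$, we have $G(\phi d)\le\phi G(d)=2\bar G(d)$. Scaling keeps the ranks, so each new weight is at most the square of the old one. By Lemma~\ref{lem:step} and the induction hypothesis, it is at most $e^{2\bar\ell}=e^{\ell/2}$.

We have $\frac1{1-a}=k+\sqrt{k^2+1}\le3k$. By \eqref{eq:G}, the epoch thus starts with
\[
\gamma\Phi\le\frac1{1-a}\sum_iw_i\le3kn\,e^{\ell/2}.
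\]
Applying Lemma~\ref{lem:drift} round by round shows that, before and after each round $t$ of the epoch,
\[
1+\gamma\Phi\le1+3kn\,e^{\ell/2}+t\le5knt\,e^{\ell/2}\le e^\ell.
\]
This completes the induction.

By Lemma~\ref{lem:step}, $w_i\le e^\ell$, so $G(d_i)\le\ell+\eta n$. Now \eqref{eq:G} and \eqref{eq:ident} give
\[
d_i\le\frac{a^2}2+\frac ah=\frac{a^2}2+\frac{a(1-a+a^2/2)}{1-a}=\frac{a(1-a/2)}{1-a}=\kappa(a)=k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Lemma~\ref{lem:account} and Proposition~\ref{prop:potential} give $\beta(V_i-S_i)\le B_i+S_i$. Hence $V_i\le(1+1/\beta)(B_i+S_i)$. Since $1/n\le\eta^2$,
\[
\frac{1+1/\beta}n=\frac1n+\frac{(1+\eta)(1+3\eta)}a\le\frac{(1+2\eta)^2}a.
\]
The allocation is therefore $a(1+2\eta)^{-2}$-PROP$k$. In round $t$ we have $\ell<8\ln(5knt)$, so $2\eta\le6\sqrt{\ln(5knt)/n}$.
\end{proof}

\subsection{Subexponentially Many Goods: An Impossibility Result}\label{sec:ladder}

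We now show that a linear number of goods already rules out every larger constant.

\begin{theorem}\label{thm:lb}
For every $k\ge1$ and every $\alpha\in(\alpha_k,1)$, there is a constant $C$ such that $\rho_k(n,m)\le\alpha$ whenever $n\ge C$ and $m\ge Cn$.
\end{theorem}

All our adversaries use the following conventions. Fix a target $\alpha\in(0,1)$, and let $\beta=\alpha/n$. The adversary keeps a \emph{unit} $H_i$ for every agent, initially one. The \emph{deficit} of agent $i$ is
\[
D_i=\frac{\beta V_i-B_i}{H_i}.
\]
To \emph{offer} $y\in[0,1]$ to agent $i$ means to make the next good worth $yH_i$ to her. Her deficit then rises by $\beta y$ if she misses the good, and falls by $(1-\beta)y$ if she receives it. Given a tolerance $\zeta>0$, to \emph{refresh} agent $i$ means to increase $H_i$, if necessary, until $D_i\ge-\zeta$. This uses no goods.

Units never decrease, so $S_i\le kH_i$. Hence the allocation is not $\alpha$-PROP$k$ if $D_i>k$ for some $i$. In that case we say that the adversary \emph{wins}. It then fills the remaining rounds with goods of value zero.

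The next lemma builds the ladder. An agent on level $s$ will be offered $\mu_s$, and her deficit will be at least $f_s$, up to the tolerance.

\begin{lemma}\label{lem:ladder}
For all $\alpha\in(0,1)$ and $\eps>0$ there is an integer $C$ with the following property. For every $n\ge C$ there are an integer $L\ge1$ and numbers $\mu_0,\mu_1,\ldots\in(0,1]$ such that, with $f_s=\beta\sum_{j<s}\mu_j$:
\begin{enumerate}[label=(\roman*)]
\item $f_s-\mu_s=f_{s-L}$ for every $s\ge L$.
\item Suppose that all agents start on level $0$. In each round, one agent moves from her level $s$ to level $(s-L)^+$, and every other agent moves up by one. Then after $Cn$ rounds, some agent is on a level $s$ with $f_s\ge\kappa(\alpha)-\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\xi\in(0,1/2)$ with $\kappa((1-2\xi)\alpha)\ge\kappa(\alpha)-\eps/2$. Then choose an integer $C\ge2/\xi$ with $\alpha^{\xi C}/(1-\alpha)\le\eps/2$. Let $L=\lceil(1-2\xi)n\rceil$ and $a=\beta L$, so that $(1-2\xi)\alpha\le a\le\alpha$. Define
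\[
\mu_s=1\quad(0\le s<L),\qquad \mu_s=\beta\sum_{j=s-L}^{s-1}\mu_j\quad(s\ge L).
\]
Property (i) is immediate. By induction, $0<\mu_s\le a^{\lfloor s/L\rfloor}$, so $\Sigma=\sum_s\mu_s$ is finite. Each $\mu_j$ occurs in $\min\{j+1,L\}$ of the defining sums. Adding the recurrences therefore gives
\[
\Sigma-L=\beta\left(L\Sigma-\frac{L(L-1)}2\right)\ge a\Sigma-\frac{aL}2.
\]
Hence $\beta\Sigma\ge\frac{a(1-a/2)}{1-a}=\kappa(a)\ge\kappa(\alpha)-\eps/2$. Moreover,
\[
\beta\Sigma-f_s\le\beta L\sum_{q\ge\lfloor s/L\rfloor}a^q=\frac{a^{\lfloor s/L\rfloor+1}}{1-a}\le\frac{\alpha^{s/L}}{1-\alpha}.
\]
In each round, the sum of the levels grows by at least $n-1-L\ge2\xi n-2\ge\xi n$. After $Cn$ rounds, some level is at least $\xi Cn\ge\xi CL$. For this level $s$ we have $\beta\Sigma-f_s\le\eps/2$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Since $\kappa(\alpha)>k$, we can choose $\eps>0$ with $\kappa(\alpha)-2\eps>k$. Apply Lemma~\ref{lem:ladder}, and use tolerance $\zeta=\eps$. The adversary plays $Cn$ \emph{ladder rounds}. Before each one, it refreshes every agent on level $0$. It then offers $\mu_{s_i}$ to each agent $i$, where $s_i$ is her level. The recipient moves to level $(s_i-L)^+$, and every other agent moves up by one.

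We claim that $D_i\ge f_{s_i}-\zeta$ for every agent when the offers are made. On level $0$, the refresh ensures this. An agent on level $s$ who misses the good gains $\beta\mu_s=f_{s+1}-f_s$. A recipient who stays on a positive level has $s>L$, and she loses at most $\mu_s=f_s-f_{s-L}$. So after each round the inequality holds on all positive levels, which proves the claim by induction.

At the end, some agent has $f_{s_i}\ge\kappa(\alpha)-\eps>0$. Her level is positive, so $D_i\ge\kappa(\alpha)-2\eps>k$, and the adversary wins.
\end{proof}

\section{Arbitrarily Many Goods}\label{sec:long}

In this section we prove Theorem~\ref{thm:all} and complete the proof of Theorem~\ref{thm:main}.

\subsection{Arbitrarily Many Goods: A Deterministic Algorithm}

On very long sequences, Algorithm~\ref{alg:rank} has ratio $\Omega(1/\sigma)$. We gain the remaining factor $\ln\sigma$ by separating small goods from large ones. The ranked potential handles the small goods, and a queue handles the large ones. We do not optimize constants.

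\begin{theorem}\label{thm:alg-long}
There is a deterministic online algorithm that knows only $n$ and whose allocation after every round $t$ is $\frac{\ln\sigma}{4352\,\sigma}$-PROP1, where $\sigma=2+\frac{\ln t}n$.
\end{theorem}

We need a version of Lemma~\ref{lem:key} without the term $\ln(1+\gamma\lambda)$.

\begin{lemma}\label{lem:shift}
If $a=0$ and $\lambda=\max_i\Delta_i$, then $F\le1+\lambda(\ln2+\eta n+2\gamma)$.
\end{lemma}

\begin{proof}
Here $G(x)=\gamma x$ and $b=1$. If $\gamma\lambda\le1$, apply Lemma~\ref{lem:key}. Otherwise define $s>0$ by $e^{\gamma s}=\gamma\lambda$. Consider the debts $d_i'=(d_i-s)^+$ with the same ranks and the same $z_i$. The function $w$ is replaced by $x\mapsto e^{-\gamma s}w(x+s)$, so all new scores are at most $e^{-\gamma s}\lambda=1/\gamma$. The new weights are at least $e^{-\gamma s}w_i$. Lemma~\ref{lem:key}, applied to the new debts with $1/\gamma$ in place of $\lambda$, gives
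\[
e^{-\gamma s}F\le1+\frac{\ln2+\eta n+\gamma}\gamma.
\]
Multiplying by $e^{\gamma s}=\gamma\lambda$ proves the lemma.
\end{proof}

We now describe one \emph{phase} of the algorithm. It has an integer parameter $K\ge2$ and lasts for at most $K^Z$ rounds, where $Z=nK^2$. Let $H_i^t$ be the largest value that agent $i$ has for a good of this phase, up to and including $g_t$. The good $g_t$ is \emph{large} for her if $x_i^t>H_i^t/K^2$, and \emph{small} otherwise.

For the small goods we use debts, with
\[
a=0,\qquad\eta=\ln2,\qquad\gamma=nK,\qquad\beta=\frac1{96Z}.
\]
We set $y_i=K^2x_i^t/H_i^t$ if $g_t$ is small for $i$ and $x_i^t>0$, and $y_i=0$ otherwise.

For the large goods, each agent owns $K^2$ \emph{tickets}, and all $Z$ tickets stand in one queue. A ticket \emph{requests} a good if that good is large for its owner. For a ticket $\tau$, let $c_\tau$ be the number of requests it has made since it was last served, or since the start of the phase if it has not been served. Let $p_\tau$ be the number of tickets behind it. Its \emph{load} is $K^{c_\tau-2p_\tau}$, and $\Psi$ denotes the sum of all loads.

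\begin{algorithm}[ht]
\caption{One phase with parameter $K$}\label{alg:phase}
\begin{algorithmic}[1]
\STATE Set all debts and counters to zero, and order the tickets arbitrarily.
\FOR{each arriving good}
\STATE Compute the scores $\Delta_i$, and let $\lambda=\max_i\Delta_i$.
\STATE Let $\nu$ be the total load of the first requesting ticket and all tickets behind it, or $\nu=0$ if there is no request.
\IF{$\lambda\ge2K\nu$}
\STATE Give the good to an agent with score $\lambda$. No ticket is served.
\ELSE
\STATE Give the good to the owner of the first requesting ticket. \emph{Serve} that ticket: reset its counter to zero and move it to the back.
\ENDIF
\STATE Increase the counter of each unserved requesting ticket by one, and update the debts by \eqref{eq:update}.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:phase-potential}
Throughout a phase, $c_\tau<3Z$ for every ticket and $d_i\le K^2$ for every agent.
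\end{lemma}

\begin{proof}
Since $\gamma\beta\le1$ and $\beta\le1/2$, we have $\theta\le8\beta$. Also $\ln2+\eta n+2\gamma\le3nK$. By Lemma~\ref{lem:shift},
\[
\theta F\le8\beta(1+3nK\lambda)\le1+\frac\lambda{4K}.
\]
We claim that $\Phi+\Psi$ increases by at most $2$ in each round. The loads of the tickets ahead of the first request do not change.

If $\lambda\ge2K\nu$, each load counted in $\nu$ is multiplied by at most $K$. By Lemma~\ref{lem:step}, the total increase is at most $1+\frac\lambda{4K}-\lambda+K\nu\le1$.

If $\lambda<2K\nu$, then $\Phi$ increases by at most $1+\nu/2$. The served ticket gets load one. Each ticket that was behind it now has one more ticket behind itself, so its load is multiplied by at most $K\cdot K^{-2}\le1/2$. Thus $\Psi$ increases by at most $1-\nu/2$. This proves the claim.

Initially $\Phi+\Psi\le2$. Hence $\Phi+\Psi\le2+2K^Z<K^{Z+2}$ throughout the phase, and $c_\tau<Z+2+2(Z-1)=3Z$. Moreover, $w_i\le1+\gamma\Phi\le nK^{Z+4}$. Using $Z\ge4n\ge8$, we conclude that
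\[
nKd_i\le n\ln2+\ln n+(Z+4)\ln K\le Z\left(\frac12+\frac32\ln K\right)\le ZK,
\]
so $d_i\le K^2$.
\end{proof}

\begin{lemma}\label{lem:phase}
Counting only the goods of one phase, $V_i\le102Z(B_i+H_i)$ after every round.
\end{lemma}

\begin{proof}
Let $V_i'$ and $B_i'$ count only the goods that are small for $i$. Then $\beta V_i'-B_i'\le d_iH_i/K^2$. This follows from \eqref{eq:update} by induction, since $H_i$ never decreases, $d_i\ge0$, and a small good is worth $y_iH_i^t/K^2$. Lemma~\ref{lem:phase-potential} now gives $V_i'\le96Z(B_i+H_i)$.

Split the goods that are large for $i$ into consecutive blocks of $3Z$ goods, of which the last may be incomplete. During a complete block, each of her tickets is served, because no counter reaches $3Z$. So she receives at least $K^2$ goods from that block.

Consider a block that is followed by a complete block, and let $H$ be the value of $H_i$ at its end. The block is worth at most $3ZH$. From the next block she receives $K^2$ goods, each worth more than $H/K^2$. Hence all such blocks together are worth at most $3ZB_i$. At most two blocks remain, and they are worth at most $6ZH_i$. Adding the three bounds proves the lemma.
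\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg-long}]
Run Algorithm~\ref{alg:phase} for $K=2,4,8,\dots$, where phase $K$ starts afresh and allocates the next $K^{nK^2}$ goods. Suppose that round $t$ lies in phase $K$. Agent $i$ has either received or missed her most valuable good, so its value is at most $B_i^t+U_i^t$. Summing Lemma~\ref{lem:phase} over the phases gives
\[
V_i^t\le102\cdot\frac43\,nK^2\cdot2(B_i^t+U_i^t)=272\,nK^2(B_i^t+U_i^t).
\]
It remains to show that $K^2\le16\sigma/\ln\sigma$. This is clear for $K=2$. Otherwise the phase with parameter $K'=K/2$ has been completed, so $\sigma\ge K'^2\ln K'$. If $K'^2\le\sqrt\sigma$, then $K'^2\le\sigma/\ln\sigma$. If $K'^2>\sqrt\sigma$, then $\ln K'>\frac14\ln\sigma$, and so $K'^2\le4\sigma/\ln\sigma$. In both cases $K^2\le16\sigma/\ln\sigma$.
\end{proof}

\subsection{Arbitrarily Many Goods: An Impossibility Result}

The following theorem matches Theorem~\ref{thm:alg-long}. It also shows that the constant $\alpha_k$ is lost as soon as $m$ is exponential in $n$.

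\begin{theorem}\label{thm:lb-long}
The following statements hold.
\begin{enumerate}[label=(\roman*)]
\item If $n\ge2$ and $s=\frac{\ln m}n\ge100$, then $\rho_1(n,m)\le\frac{17\ln s}s$.
\item For all $k\ge1$ and $c>0$ there is $\alpha<\alpha_k$ such that $\rho_k(n,m)\le\alpha$ for all sufficiently large $n$ and all $m\ge e^{cn}$.
\end{enumerate}
\end{theorem}

We keep the conventions of Section~\ref{sec:ladder}. The next lemma lets the adversary make one agent miss $T$ valuable goods in a row, while no other deficit falls by more than the tolerance. It develops the two-agent constructions of \cite{DS26,NT26}. Because all other agents compete with the chosen one, their offers need to grow only by a factor $O(1/\alpha)$ per round, independently of $n$.

\begin{lemma}\label{lem:raise}
Let $\alpha\in(0,1)$, $\zeta\in(0,1/4]$ and $\Lambda=17/\alpha$, and let $T\ge1$ be an integer. Fix an agent $j$, and suppose that $D_i\ge-1/2$ for every $i\ne j$. Using at most
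\[
Q=\frac{8n(k+1)}\alpha\,T\Lambda^T\ln\frac{k+1}\zeta
\]
goods, the adversary either wins, or reaches a state in which $D_j\ge\beta T-\zeta$ and no other deficit has fallen by more than $\zeta$.
\end{lemma}

\begin{proof}
For $i\ne j$, let $e_i=\zeta+D_i-D_i^0$, where $D_i^0$ is her initial deficit. The units of these agents stay fixed. As long as the adversary has not won, $e_i\le k+1$. Put $\lambda_r=\Lambda^{r-T}/(k+1)\le1/2$ for $0\le r<T$.

The adversary makes repeated \emph{attempts}. An attempt refreshes $j$ and then presents goods numbered $r=0,\dots,T-1$. Good $r$ offers $1$ to agent $j$, and offers $\lambda_re_i$ to each $i\ne j$, using the current $e_i$. The attempt \emph{fails}, and stops, if $j$ receives a good.

Good $r$ multiplies $e_i$ by $1+\beta\lambda_r$ if $i$ misses it, and by at least $1-\lambda_r$ if she receives it. So every $e_i$ stays positive, and all offers lie in $[0,1]$. If an attempt does not fail, the required state has been reached.

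Let $P=\sum_{i\ne j}\ln e_i$, and consider an attempt that fails at good $r$. Each earlier good lowers only one of the $e_i$, while good $r$ raises all of them. Since $(n-1)\beta\ge\alpha/2$ and $\Lambda-1\ge16/\alpha$, the change in $P$ is at least
\[
(n-1)\ln(1+\beta\lambda_r)+\sum_{q<r}\ln(1-\lambda_q)
\ge\frac{\alpha\lambda_r}4-\frac{2\lambda_r}{\Lambda-1}
\ge\frac{\alpha\lambda_0}8.
\]
Initially $P=(n-1)\ln\zeta$, and $P\le(n-1)\ln(k+1)$ until the adversary wins. Including the last one, there are thus at most $\frac{8n}{\alpha\lambda_0}\ln\frac{k+1}\zeta$ attempts. Each uses at most $T$ goods.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb-long}]
We first prove (i). Take $k=1$, $\alpha=17(\ln s)/s<1$, $\zeta=1/4$, and $T=\lceil2n/\alpha\rceil\le3n/\alpha$. Apply Lemma~\ref{lem:raise} once, to the empty allocation. Since $\beta T-\zeta>1$, the adversary wins. The number of goods is at most
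\[
Q\le(8\ln8)\,T^2\Lambda^T\le17^T\Lambda^T\le\Lambda^{2T}.
\]
As $\Lambda\le s$, we have $\ln Q\le\frac{6n}\alpha\ln s=\frac6{17}ns\le\ln m$.

Next we prove (ii). Let $\delta=\frac c{2\ln(34/\alpha_k)}$. By the continuity of $\kappa$, there are $\alpha\in(\alpha_k/2,\alpha_k)$ and $\eps\in(0,1/4]$ with
\[
\kappa(\alpha)+\alpha\delta-2\eps>k.
\]
Take $C$ from Lemma~\ref{lem:ladder}, and set $T=\lceil\delta n\rceil$ and $\zeta=\frac\eps{(C+2)n}$.

The adversary plays $Cn$ ladder rounds as in the proof of Theorem~\ref{thm:lb}, with one change. Before each ladder round, after refreshing the agents on level $0$, it applies Lemma~\ref{lem:raise} to each of them in turn. These applications do not change the levels. Only the recipient can be on level $0$ after a ladder round, so there are at most $(C+1)n$ applications.

Suppose that $q$ applications have been completed and the adversary has not won. Each refreshed agent who is waiting for her application has deficit at least $-(q+1)\zeta$. Every agent who is on a positive level, or whose application has just been made before the coming ladder round, satisfies
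\[
D_i\ge\beta T+f_{s_i}-q\zeta.
\]
Both statements follow by induction: an application costs every other agent at most $\zeta$, and a ladder round preserves the displayed inequality on positive levels, as before. Since $(q+1)\zeta\le\eps\le1/4$, the hypothesis of Lemma~\ref{lem:raise} holds each time.

After the last ladder round, some agent has $f_{s_i}\ge\kappa(\alpha)-\eps$. This is positive because $\kappa(\alpha)\ge\alpha>1/4$, so her level is positive. Her deficit is at least $\alpha\delta+\kappa(\alpha)-2\eps>k$, and the adversary wins.

Finally, $\Lambda\le34/\alpha_k$ gives $\Lambda^T\le\Lambda e^{cn/2}$. The total number of goods is at most $Cn+(C+1)nQ\le n^{O(1)}e^{cn/2}$, which is below $e^{cn}$ for large $n$.
\end{proof}

We can now derive the two theorems of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $m/n\to\infty$, Theorem~\ref{thm:lb} gives $\limsup\rho_k(n,m)\le\alpha_k$. If $\log m=o(n)$, Theorem~\ref{thm:alg} gives $\liminf\rho_k(n,m)\ge\alpha_k$. Otherwise $m\ge e^{cn}$ for some $c>0$ and infinitely many $n$, and Theorem~\ref{thm:lb-long}(ii) gives $\liminf\rho_k(n,m)<\alpha_k$.
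\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The lower bound is Theorem~\ref{thm:alg-long}. The upper bound follows from Theorem~\ref{thm:lb-long}(i) when $\sigma\ge102$, and from $\rho_1\le1$ otherwise.
\end{proof}

\section{Conclusion}

With many agents and no information about the future, the best PROP1 ratio is asymptotically $2-\sqrt2$ for every horizon that is superlinear and subexponential in $n$. For PROP$k$ it is $k+1-\sqrt{k^2+1}$. The PROP1 ratio stays bounded away from zero exactly as long as $\log m=O(n)$, and beyond that it decays as $\frac{\log\sigma}\sigma$. The impossibility of a constant ratio in \cite{DS26,NT26} therefore concerns only sequences of superexponential length.

The same bounds hold for online public decision making with nonnegative utilities \cite{CFS17,KSH26}. There one treats an issue as a good, lets $x_i^t$ be agent $i$'s utility for her favorite alternative, and selects the favorite of the recipient. The impossibility results carry over because allocating a good is a special case of deciding an issue.

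Several questions remain open. We do not know the exact limit of the ratio when $m=e^{cn}$ for a constant $c>0$, or the true rate of convergence in Theorem~\ref{thm:main}; our algorithm approaches its limit only for large $n$. The optimal constant with MIV predictions is also unknown. Finally, it would be interesting to learn whether ranked potentials give sharp bounds for chores or for unequal entitlements.

\begin{thebibliography}{99}

\bibitem{AAGW15}
M.~Aleksandrov, H.~Aziz, S.~Gaspers, and T.~Walsh.
Online fair division: Analysing a food bank problem.
In \emph{IJCAI}, 2015.

\bibitem{AW20}
M.~Aleksandrov and T.~Walsh.
Online fair division: A survey.
In \emph{AAAI}, 2020.

\bibitem{BKPP18}
G.~Benad\`e, A.~M. Kazachkov, A.~D. Procaccia, and C.-A. Psomas.
How to make envy vanish over time.
In \emph{EC}, 2018.

\bibitem{BFK19}
M.~A. Bender, M.~Farach-Colton, and W.~Kuszmaul.
Achieving optimal backlog in multi-processor cup games.
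In \emph{STOC}, 2019.

\bibitem{BMS26}
J.~Biburger, N.~Megow, and G.~Shahkarami.
Online fair division under eligibility constraints.
arXiv:2610.08064, 2026.

\bibitem{CL26}
T.~Chen and J.~Long.
Randomized online fair division: High-probability and expected realized fairness.
arXiv:2609.23577, 2026.

\bibitem{CFK26}
D.~Choo, W.~Fu, D.~Khu, T.~Y. Neoh, T.-Y. Poon, and N.~Teh.
Approximate proportionality in online fair division.
In \emph{ICML}, 2026. arXiv:2508.03253.

\bibitem{CTW26}
S.~Cohen, N.~Teh, and M.~Wooldridge.
Online fair division under an oblivious adversary.
arXiv:2609.28333, 2026.

\bibitem{CFS17}
V.~Conitzer, R.~Freeman, and N.~Shah.
Fair public decision making.
In \emph{EC}, 2017.

\bibitem{DS87}
P.~F. Dietz and D.~D. Sleator.
Two algorithms for maintaining order in a list.
In \emph{STOC}, 1987.

\bibitem{DS26}
Y.~Du and A.~Sun.
Online fair division: Pushing the frontier of approximate proportionality.
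arXiv:2609.13650, 2026.

\bibitem{KSH26}
I.~Kahana, E.~Segal-Halevi, and N.~Hazon.
Perpetual fully-online approximate fairness.
arXiv:2605.19844, 2026.

\bibitem{Kle75}
L.~Kleinrock.
\emph{Queueing Systems, Volume I: Theory}.
Wiley, 1975.

\bibitem{NPT25}
T.~Y. Neoh, J.~Peters, and N.~Teh.
Online fair division with additional information.
arXiv:2505.24503, 2025.

\bibitem{NT26}
T.~Y. Neoh and N.~Teh.
Closing gaps in online fair division.
arXiv:2609.05310, 2026.

\bibitem{ZBW23}
S.~Zhou, R.~Bai, and X.~Wu.
Multi-agent online scheduling: MMS allocations for indivisible items.
In \emph{ICML}, 2023.

\end{thebibliography}

\end{document}
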